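# The value of all-pay bidding games on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Ibsen-Jensen and Tkadlec proved that all-pay reachability bidding games have a threshold budget ratio for winning with probability one. They asked whether these games have a value. We prove that every qualitative game, and every game on an acyclic graph, has a value at every ratio. Hence there is a threshold for every winning probability. General quantitative games have a value at all but countably many ratios, and exceptions do occur. We also extend their approximation scheme to graphs with cycles, solve "win $k$ times in a row" for every $k$, and prove their conjecture that computing thresholds is square-root-sum hard.

## 1. Introduction

### The model

We use the model of [AIT]. A game is a directed graph with $n$ vertices in which every vertex can reach a *leaf* (a sink). Leaves have weights, normalized to lie in $[0,1]$.

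Suppose the token is on a non-leaf $v$ and the budgets are $(x,y)$. Simultaneously, Player 1 chooses an action $(a,u)$ and Player 2 chooses an action $(b,u')$. Here $a\in[0,x]$ and $b\in[0,y]$ are bids, and $u,u'$ are successors of $v$. The token moves to $u$ if $a\ge b$, and to $u'$ otherwise. The budgets become $(x-a,y-b)$.

Player 1 maximizes the expected payoff and Player 2 minimizes it. A play ending in a leaf pays the weight of that leaf. An infinite path $\pi$ pays $\omega(\pi)$, where $\omega$ is any Borel function into $[0,1]$. A strategy is a Borel function of the past vertices and bids and of a private random seed.

The *ratio* is $r=x/y$, with $r=\infty$ whenever $y=0$. The lower value ($\sup\inf$) and upper value ($\inf\sup$) are written $\underline{\mathrm{val}}^{\,\omega}_v(r)\le\overline{\mathrm{val}}^{\,\omega}_v(r)$. Both are nondecreasing in $r$. The *value exists* when they are equal.

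A game is *qualitative* if it has exactly two leaves, $t_1$ of weight 1 and $t_2$ of weight 0, both reachable from every non-leaf. In the qualitative game $\mathrm{WnR}(k)$, Player 1 must win the first $k$ biddings.

### Previous results

The following results are from [AIT].

1. Each vertex of a qualitative game has a threshold $\mathrm{SThr}(v)$. Above it, Player 1 can reach $t_1$ with probability 1. Below it, Player 2 can reach $t_2$ with positive probability. Deciding whether $\mathrm{SThr}(v)\ge c$ is in PSPACE, and takes linearly many arithmetic operations on acyclic graphs (DAGs). Square-root-sum hardness is conjectured.
2. On DAGs there is a fully polynomial approximation scheme, with a small slack in the budgets.
3. $\mathrm{WnR}(2)$ has a value, given by an explicit formula. This answered a question from [LLPSU]. The existence of the value in general, and its form in other games, were left open.

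Avni, Jecker and Žikelić [AJZ] later solved all-pay mean-payoff and parity games on strongly connected graphs. They record that the existence of the value remains open for reachability, and that experiments suggest a continuous value function for $\mathrm{WnR}(3)$. Recent work on multiplayer bidding [B+] treats all-pay games with pure strategies and a bounded horizon. I know of no further progress on the questions above. Existence of the value is not automatic, since discontinuous games with a continuum of actions can have no value [SW].

### New results

Let $m(v)$ and $M(v)$ be the least and greatest weights of leaves reachable from $v$. Along an infinite path $\pi$, the function $m$ is eventually constant; call that constant $m(\pi)$. We call $\omega$ *admissible* if $\omega(\pi)\ge m(\pi)$ for all $\pi$. **In qualitative games and on DAGs, every $\omega$ is admissible.**

**Theorem 1 (main theorem).** For every game and vertex $v$ there is a nondecreasing, right-continuous function $\mathrm{val}_v$ on $(0,\infty)$, independent of $\omega$, with the following properties.

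- **(a)** If $\omega$ is admissible, the value exists at every $r\in(0,\infty)$ and equals $\mathrm{val}_v(r)$.
- **(b)** For every $\omega$,
$$\mathrm{val}_v(r-)\le\underline{\mathrm{val}}^{\,\omega}_v(r)\le\overline{\mathrm{val}}^{\,\omega}_v(r)\le \mathrm{val}_v(r).$$
So the value exists at all but countably many ratios.

Admissibility cannot be dropped from (a):

- **(c)** There is a five-vertex game with $\omega\equiv0$ that has no value at ratio 1.

**Corollary.** For $m(v)<p\le M(v)$, the minimum $\mathrm{Thr}_p(v)=\min\{r:\mathrm{val}_v(r)\ge p\}$ exists. Let $\omega$ be admissible. At ratios $r\ge\mathrm{Thr}_p(v)$, Player 1 can guarantee $p-\varepsilon$ for every $\varepsilon>0$. At each smaller positive ratio, Player 2 can hold him to some $p'<p$. In qualitative games, $\mathrm{Thr}_1(v)=\mathrm{SThr}(v)$.

Thus the thresholds of [AIT] are the case $p=1$.

For a non-leaf $v$, let $d(v)$ be the length of a shortest path from $v$ that leaves its strongly connected component. Let $d=\max_v d(v)$. DAGs have $d=1$.

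**Theorem 2 (approximation on all graphs).** Fix a start vertex, $0<\varepsilon\le 1/2$, and $x,y\ge0$ with $x+y\le1$. There are a horizon $T\le n(1/\varepsilon)^{O(d)}$ and a number $z$ such that:

- with budgets $(x+\varepsilon,y)$, Player 1 can guarantee at least $z$, even if plays unfinished after $T$ rounds pay 0;
- with budgets $(x,y+\varepsilon)$, Player 2 can guarantee at most $z+\varepsilon$, even if those plays pay 1.

For rational data, $z$ and both strategies are computable in time $\mathrm{poly}(\text{input size})\cdot(1/\varepsilon)^{O(d)}$.

The scheme is fully polynomial on every class of graphs with bounded $d$. It is not polynomial for unbounded $d$. Section 2.3 shows that the exponent in the horizon is necessary.

**Theorem 3 (winning $k$ times in a row).** Let $W_k(r)$ be the value of $\mathrm{WnR}(k)$, so that $W_1(r)=\mathbf 1_{r\ge1}$. For $k\ge2$, let $R_1,R_2,\dots$ be independent with distribution function $W_{k-1}$, and set
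$$X_0=0,\qquad X_{j+1}=\max\Big\{X_j,\ \frac{X_j+1}{R_{j+1}}\Big\}.$$
Then $W_k(r)=0$ for $r\le1$, and
$$W_k(1+1/t)=\Big(\sum_{j\ge0}\Pr[X_j<t]\Big)^{-1}\qquad(t>0).$$
Each $W_k$ is a pure jump function whose jumps are at rational ratios. In particular, it is not continuous on any interval on which it is nonconstant.

PosSLP is the problem of deciding whether an integer, given by a straight-line program over $0,1,+,-,\times$, is positive.

**Theorem 4 (hardness).** Deciding whether $\mathrm{SThr}(v)\ge2$ is PosSLP-hard under many-one reductions, already on DAGs of out-degree at most two. Under polynomial-time Turing reductions, deciding whether $\mathrm{SThr}(v)\ge c$ on DAGs is equivalent to PosSLP and is square-root-sum hard.

We prove Theorem 2 first. It confines any gap between the upper and lower values to the jumps of a monotone function. An extremal argument then closes the gap at the jumps.

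## 2. Proof of Theorem 2

Set
$$K=\lceil5/\varepsilon\rceil,\qquad q=6K^2,\qquad \delta_k=q(2q)^{d-k}\ \ (0\le k\le d),\qquad N=n\delta_0,\qquad T=N/K.$$
All of these are integers.

Consider the $T$-round game from the given vertex with integer budgets $(i,j)$ and integer bids, in which unfinished plays pay $\theta\in\{0,1\}$. Backward induction over finite matrix games gives its value $D^\theta(i,j)$. It also gives optimal strategies, which play an optimal mixed action of the current matrix game in every round.

### 2.1 The payoff of unfinished plays hardly matters

Bids that grow geometrically along a shortest path are a classical device in first-price bidding games (see [LLPSU]). Randomized bids let a poorer player make progress in [AJZ]. We combine these ideas in a coupling of two games.

**Lemma 5.** If $i+j\le N$, then $D^1(i,j+T)\le D^0(i+T,j)+1/K$.

*Proof.* Let $A$ be the game on the left, and let $\sigma$ be Player 1's optimal strategy in $A$. Let $B$ be the game on the right, and let $\tau$ be Player 2's optimal strategy in $B$. We run the two games together, supplying the opponent in each.

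Let $\xi_1,\dots,\xi_T\in\{0,1\}$ be independent coins with $\Pr[\xi_t=1]=1/q$. The two tokens will always be on the same vertex, denoted $v_t$ at the start of round $t$. Make the following definitions inductively for $t\le T$.

- Round $t$ is *live* if $v_t$ is not a leaf and $\sum_{s<t}\xi_s\Delta_s\le T$.
- $\Delta_t=\delta_{d(v_t)}$ if round $t$ is live, and $\Delta_t=0$ otherwise.
- The *floor* is $f_t=\xi_t\Delta_t$ if $\sum_{s\le t}\xi_s\Delta_s\le T$, and $f_t=0$ otherwise.

The live rounds form an initial segment, and $\sum_t f_t\le T$.

In round $t$, let $\sigma$ choose $(a_t,u)$ and let $\tau$ choose $(b_t,u')$. Let $u^*$ be the next vertex on a shortest path out of the component of $v_t$.

- In $A$, Player 2 plays $(f_t,u^*)$ if $b_t\le f_t$, and $(b_t,u')$ otherwise.
- In $B$, Player 1 plays $(f_t,u^*)$ if $a_t<f_t$, and $(a_t,u)$ otherwise.

These bids are legal because $\sum f_t\le T$. The tokens stay together:

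| | $b_t\le f_t$ | $b_t>f_t$ |
|---|---|---|
| $a_t<f_t$ | both move to $u^*$ | both move to $u'$ |
| $a_t\ge f_t$ | both move to $u$ | the two games see the same actions |

In each game, the action we supply is conditionally independent of the opposing action, given all earlier rounds. So the expected payoff is at least $D^1(i,j+T)$ in $A$ and at most $D^0(i+T,j)$ in $B$. The two payoffs agree if a leaf is reached. It remains to show that the play is unfinished with probability at most $1/K$.

Let $S=\mathbb E\sum_t\Delta_t$, which is finite. Call a live round *quiet* if $a_t+b_t<\Delta_t$. The other live rounds contribute at most $\sum(a_t+b_t)\le i+j\le N$ to $\sum\Delta_t$.

Consider a quiet round with $\xi_t=1$. Unless it is the last live round, we have $f_t=\Delta_t$ and the token moves to $u^*$. It then either leaves its component, or we have $\Delta_{t+1}=2q\Delta_t$. A play changes component at most $n-1$ times. So at most $n$ of these rounds fail to satisfy $\Delta_{t+1}=2q\Delta_t$, and each of them has $2q\Delta_t\le\delta_0$. Therefore
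$$2q\sum_{t\text{ quiet}}\xi_t\Delta_t\le\sum_t\Delta_t+N .$$
The coin $\xi_t$ is independent of $(\Delta_t,a_t,b_t)$. Taking expectations gives $\mathbb E\sum_{t\text{ quiet}}\Delta_t\le(S+N)/2$. Hence $S\le N+(S+N)/2$, that is, $S\le3N$.

If the play is unfinished, then either $\sum\xi_t\Delta_t>T$, or all $T$ rounds are live and so $\sum\Delta_t\ge qT$. Since $\mathbb E\sum\xi_t\Delta_t=S/q$, Markov's inequality bounds the probability of each event by $3N/(qT)=1/(2K)$. ∎

### 2.2 From integer bids to real bids

Put $\eta=2/N$, $i=\lceil x/\eta\rceil$ and $j=\lceil y/\eta\rceil+T$. Then $i+j\le N/2+2+N/K\le N$. Since $\eta\le1/K$ and $\eta T=2/K$,
$$(i+T)\eta\le x+\varepsilon,\qquad (j+T)\eta\le y+\varepsilon .$$

With budgets $(x+\varepsilon,y)$, Player 1 follows his optimal strategy for $D^0(i+T,j)$. He turns an integer bid $a$ into $a\eta$, and reads a real opposing bid $b$ as $\lceil b/\eta\rceil$. The readings over $T$ rounds sum to at most $y/\eta+T\le j$. Also, $a\eta\ge b$ exactly when $a\ge\lceil b/\eta\rceil$. So the simulated play is legal and follows the real token, and he guarantees $D^0(i+T,j)$.

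With budgets $(x,y+\varepsilon)$, Player 2 follows her optimal strategy for $D^1(i,j+T)$. She turns an integer bid $b$ into $b\eta$, and reads a real bid $a$ as $\lfloor a/\eta\rfloor$. The readings sum to at most $i$, and $a\ge b\eta$ exactly when $\lfloor a/\eta\rfloor\ge b$. So she concedes at most $D^1(i,j+T)$.

Backward induction solves $O(nTN^2)$ matrix games, each with $O(nN)$ rows and columns, by linear programming. To control bit lengths, round each computed value to a multiple of $1/N$, downwards for $D^0$ and upwards for $D^1$. The computed strategies guarantee the computed values, and these are within $T/N=1/K$ of the exact ones.

Let $z$ be the computed value of $D^0(i+T,j)$. By Lemma 5, Player 2 concedes at most $z+3/K\le z+\varepsilon$. This proves Theorem 2. ∎

**Consequence.** For any $\omega,\omega'$ and any $0<r<s<\infty$,
$$\overline{\mathrm{val}}^{\,\omega}_v(r)\le\underline{\mathrm{val}}^{\,\omega'}_v(s).\tag{1}$$
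Indeed, take $x+y=1$ with $r<x/y<s$. For small $\varepsilon$ we have $r\le x/(y+\varepsilon)$ and $(x+\varepsilon)/y\le s$. The left side of (1) is then at most $z+\varepsilon$, and the right side is at least $z$. Let $\varepsilon\to0$.

### 2.3 The horizon must be $(1/\varepsilon)^{\Omega(d)}$

Take a path $0\to1\to\dots\to d-1$, starting at $0$. Add an edge from each of its vertices to $0$, and edges from $d-1$ to leaves of weights $1/2$ and $1$. Let $(x,y)=(0,1)$ and $\varepsilon\le1/4$. Any $z$ and $T$ with the two properties in Theorem 2 have $z\ge1/4$. So with budgets $(\varepsilon,1)$, Player 1 must finish within $T$ rounds with probability at least $1/4$.

Give a round at vertex $k$ the *cap* $c_k=(16\varepsilon)^{-k}/(16T)$. Call a round *guarded* if the caps up to and including it sum to at most 1. Player 2 always names vertex $0$. She bids uniformly between 0 and the cap in guarded rounds, and bids 0 otherwise.

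Let $C$ be the sum of the caps of the guarded rounds that Player 1 wins. A bid $a$ wins such a round with probability at most $a/c_k$, so $\mathbb EC\le\varepsilon$. Within the first $T$ rounds, the caps up to and including the first unguarded round sum to at most $Tc_0+C/(16\varepsilon)$. This has expectation at most $1/8$, so an unguarded round occurs with probability at most $1/8$. Player 1 finishes in a guarded round with probability at most $\mathbb EC/c_{d-1}\le T(16\varepsilon)^d$. Hence $T\ge(16\varepsilon)^{-d}/8$.

## 3. Proof of Theorem 1

Let $\ell(v,r)\le h(v,r)$ be the lower and upper values for the least admissible payoff, $\omega=m$, where now $r\in[0,\infty]$. Define
$$U(v,r)=\lim_{s\downarrow r}h(v,s),\qquad U(v,\infty)=M(v).$$
Then $\ell\le h\le U$. Each $U(v,\cdot)$ is nondecreasing and right-continuous, hence upper semicontinuous. By (1),
$$U(v,r')\le\ell(v,r)\qquad(0\le r'<r<\infty).\tag{2}$$

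All plays from $v$ pay between $m(v)$ and $M(v)$. If $r<1/n$, Player 2 can win $n$ biddings in a row. If $r\ge n$, Player 1 can. Therefore
$$\ell=U=m(v)\ \text{ for } r<1/n,\qquad \ell=U=M(v)\ \text{ for } r\ge n.\tag{3}$$
Our goal is to show that $\ell=U$ everywhere.

### 3.1 One round

Fix a non-leaf $v$ and budgets $(r,1)$ with $0<r<\infty$. Actions $\alpha=(a,u)$ and $\beta=(b,u')$ *lead to* the state $(u,\rho)$ if $a\ge b$, and to $(u',\rho)$ otherwise. Here $\rho=(r-a)/(1-b)$, and $\rho=\infty$ if $b=1$.

For a function $f$ on states, write $f[\alpha,\beta]$ for its value at the resulting state. When an action is replaced by a distribution, take the expectation.

**Lemma 6.** For all distributions $\mu$ and $\nu$ on the actions of Players 1 and 2, respectively,
$$\ell(v,r)\ge\inf_\beta \ell[\mu,\beta],\qquad h(v,r)\le\sup_\alpha h[\alpha,\nu].$$

*Proof.* Fix $\varepsilon>0$. Enumerate the countable set consisting of the nonnegative rationals and the finite discontinuity points of the functions $\ell(u,\cdot)$. For each vertex $u$ and each $\rho'$ in this set, fix a strategy that guarantees $\ell(u,\rho')-\varepsilon$ with budgets $(\rho',1)$.

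Player 1 first plays $\mu$. Suppose the resulting state is $(u,\rho)$. If $\rho=\infty$, he walks to a best leaf. Otherwise he takes the first listed $\rho'\le\rho$ with $\ell(u,\rho')\ge\ell(u,\rho)-\varepsilon$. He follows the corresponding strategy with a fresh seed, scaled by Player 2's remaining budget.

This strategy is Borel. The payoff does not change when the first vertex of a play is deleted. Conditioning on Player 2's seed and on the first round therefore shows that he guarantees $\inf_\beta\ell[\mu,\beta]-2\varepsilon$.

The argument for $h$ is symmetric, using $\rho'\ge\rho$. At $\rho=\infty$, every strategy of Player 2 concedes at most $M(u)=h(u,\infty)$. ∎

Call $\mu$ *good* at $(v,r)$ if $U[\mu,\beta]\ge U(v,r)$ for all $\beta$.

**Lemma 7.** A good distribution exists.

*Proof.* For budgets $(s,1)$, define $\widehat U_s(\alpha,\beta)$ to be $U[\alpha,\beta]$, except that when $a=b>0$ it is $\max\{U(u,\rho),U(u',\rho)\}$.

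For fixed $\beta$, this function is upper semicontinuous in $(s,\alpha)$. Indeed, $\rho$ is continuous in $(s,a)$, and we are taking the larger of two upper semicontinuous functions defined on the closed sets $\{a\ge b\}$ and $\{a\le b\}$. When $b=0$, only the first function is used.

Let $\nu$ be finitely supported. For $s>r$, Lemma 6 gives
$$\max_\alpha\widehat U_s(\alpha,\nu)\ge h(v,s)\ge U(v,r).$$
Letting $s\downarrow r$ and taking a convergent subsequence of maximizers gives $\max_\alpha\widehat U_r(\alpha,\nu)\ge U(v,r)$.

We use the following minimax theorem [F]. Let $\mathcal X$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal Y$ be convex. If a real function is concave and upper semicontinuous on $\mathcal X$ and convex on $\mathcal Y$, then $\max_{\mathcal X}\inf_{\mathcal Y}=\inf_{\mathcal Y}\max_{\mathcal X}$.

Take $\mathcal X$ to be the distributions $\mu$ with the weak topology, and $\mathcal Y$ the finitely supported $\nu$. We obtain $\mu$ with $\widehat U_r(\mu,\beta)\ge U(v,r)$ for all $\beta$.

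This is the required inequality if $b=0$, or if $\mu$ bids exactly $b$ with probability zero. For any other $b$, choose $b_j<b$ with $b_j\to b$, each bid by $\mu$ with probability zero. For fixed $\alpha$ and large $j$, the action $(b_j,u')$ leads to the same vertex as $(b,u')$, with a ratio that is no larger. By the reverse Fatou lemma,
$$U[\mu,(b,u')]\ge\limsup_j U[\mu,(b_j,u')]\ge U(v,r).\qquad∎$$

### 3.2 Closing the gap at the jumps

**Proposition 8.** $\ell=U$.

*Proof.* Let $g=U-\ell\ge0$. It vanishes at leaves and, by (3), at ratios outside $[1/n,n)$. By (2), $g(v,r)$ is at most the jump of $U(v,\cdot)$ at $r$. So for each $c>0$, only finitely many states have $g\ge c$.

Suppose $g\not\equiv0$. Then $g$ attains its maximum $\gamma>0$ on a finite set $Z$, and its supremum outside $Z$ is strictly smaller than $\gamma$. Let $r$ be the least ratio occurring in $Z$, and let $(v,r)\in Z$.

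*Claim. If $\mu$ is good at $(v,r)$, then $\mu$ is supported on actions $(0,u)$ with $(u,r)\in Z$.*

By Lemma 6 there are actions $\beta_j=(b_j,u_j')$ with
$$\limsup_j\big(U[\mu,\beta_j]-g[\mu,\beta_j]\big)\le\ell(v,r)=U(v,r)-\gamma.$$
But $U[\mu,\beta_j]\ge U(v,r)$ and $g\le\gamma$. Hence $U[\mu,\beta_j]\to U(v,r)$ and $g[\mu,\beta_j]\to\gamma$. It follows that the probability that $\mu$ and $\beta_j$ lead into $Z$ tends to 1.

All ratios in $Z$ are positive and finite, so $b_j<1$ for large $j$. For each such $j$, at most $|Z|$ different bids $a$ lead into $Z$. Thus sets of at most $|Z|$ bids carry $\mu$-mass arbitrarily close to 1, and so $\mu$ has finite support. Consequently, for large $j$, *every* action in the support leads into $Z$ against $\beta_j$.

Fix one bid $a$ in the support. For large $j$, the ratio $(r-a)/(1-b_j)$ lies in a finite set of positive numbers, so $b_j$ takes only finitely many values. Some action $\beta=(b,u')$ therefore occurs infinitely often. It satisfies $U[\mu,\beta]=U(v,r)$, and every action in the support leads into $Z$ against it.

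Suppose $b>0$. Choose $0\le b'<b$ so that no bid in the support lies in $[b',b)$. Against each action in the support, replacing $b$ by $b'$ keeps the resulting vertex and strictly lowers the resulting ratio. By (2) and the definition of $Z$, this lowers $U$ by at least $\gamma$. So $U[\mu,(b',u')]\le U(v,r)-\gamma$, contradicting goodness.

Hence $b=0$, and each $(a,u)$ in the support leads to $(u,r-a)\in Z$. By minimality of $r$, we have $a=0$. This proves the claim.

By Lemma 7 and the claim, some good distribution always bids 0. Testing it against $(b,u')$ with $0<b<1$ gives $U(u',r/(1-b))\ge U(v,r)$. Letting $b\downarrow0$ shows that $U(u',r)\ge U(v,r)$ for every successor $u'$ of $v$.

It follows that *every* pure action $(0,u)$ is good at $(v,r)$. By the claim, $(u,r)\in Z$ for every successor $u$ of $v$. Repeating this along a path to a leaf gives a leaf at which $g=\gamma$, a contradiction. ∎

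**Proof of Theorem 1(a) and (b).** Put $\mathrm{val}_v(r)=U(v,r)=h(v,r)=\ell(v,r)$. Applying (1) with the payoff $m$ on one side gives, for $0<r'<r<s$,
$$\mathrm{val}_v(r')\le\underline{\mathrm{val}}^{\,\omega}_v(r)\le\overline{\mathrm{val}}^{\,\omega}_v(r)\le\mathrm{val}_v(s).$$
Letting $r'\uparrow r$ and $s\downarrow r$ proves (b). If $\omega\ge m$, then also $\underline{\mathrm{val}}^{\,\omega}_v(r)\ge\ell(v,r)$, which proves (a). ∎

**Proof of the Corollary.** The minimum exists by right-continuity and (3). The two guarantees follow from (a).

In a qualitative game the value is 1 above $\mathrm{SThr}(v)$, so $\mathrm{Thr}_1(v)\le\mathrm{SThr}(v)$. Conversely, start with ratio at least $\mathrm{Thr}_1(v)$. At each non-leaf $u$, Player 1 plays a distribution that is good at $(u,\mathrm{Thr}_1(u))$, scaled by Player 2's budget. If that budget is zero, he walks to $t_1$. Almost surely every state visited has value 1, so $t_2$ is never reached. Hence $\mathrm{SThr}(v)\le\mathrm{Thr}_1(v)$. ∎

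### 3.3 A game without a value

**Proof of Theorem 1(c).** Take leaves $L_0,L_{1/2},L_1$ with the indicated weights, and edges
$$v\to L_0,\qquad v\to u,\qquad u\to u,\qquad u\to L_{1/2},\qquad u\to L_1 .$$
Let $\omega\equiv0$, and start at $v$ with budgets $(1,1)$. The first round resembles the classical game of naming the larger number.

*The lower value is 0.* Fix a strategy of Player 1, with first bid $a$, and fix $\varepsilon>0$. Choose $b<1$ with $\Pr[b\le a<1]\le\varepsilon$. Player 2 plays $(b,L_0)$. At $u$ she always bids half her remaining budget and names $u$. If $a<b$, the payoff is 0. If $a=1$, Player 1 has no money left, so the play ends in $L_0$ or stays at $u$ forever. The expected payoff is at most $\varepsilon$.

*The upper value is at least $1/3$.* Fix a strategy of Player 2, with first bid $b$, and let $p=\Pr[b=1]$. Player 1 has two replies.

First, he can play $(1,u)$ and then $(0,L_1)$. This earns at least $p$, because he wins ties.

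Second, he can play $(1-\delta,u)$, where $\delta>0$ satisfies $\Pr[b\le1-\delta]\ge1-p-\varepsilon$. At $u$ he always names $L_1$. He bids $\delta$ in one round chosen uniformly among the next $J$, and bids 0 in all others. Fix Player 2's seed. Against the all-zero sequence of bids, she bids more than $\delta$ at most $1/\delta$ times. So from $u$ a leaf is reached with probability at least $1-1/(\delta J)$, and that leaf pays at least $1/2$. As $J\to\infty$ and $\varepsilon\to0$, his guaranteed earnings approach $(1-p)/2$.

Finally, $\max\{p,(1-p)/2\}\ge1/3$. ∎

## 4. Proof of Theorem 3

Write $W=W_{k-1}$. By Theorem 1 it is nondecreasing and right-continuous. It is 0 below ratio 1 and is 1 from ratio $k-1$ on. So it is the distribution function of a random variable $R\ge1$. We assume inductively that $W(\rho)>0$ for all $\rho>1$ and that $R$ is almost surely rational. Both statements hold for $W_1$.

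Fix $t>0$. Define a second chain and two occupation measures:
$$Y_0=t,\qquad Y_{j+1}=\min\{Y_j,\ R_{j+1}Y_j-1\},$$
$$\Gamma=\sum_{j\ge0}\mathrm{law}(X_j),\qquad\Lambda=\sum_{j\ge0}\mathrm{law}(Y_j).$$

The event $R_{j+1}\le1+1/(2t+1)$ has a fixed positive probability. On this event, $X_j\in[0,t)$ increases by at least $1/2$, and $Y_j\in(0,t]$ decreases by at least $1/2$. Both chains are monotone, so they leave these intervals in finite expected time. Thus $\Gamma([0,t))$ and $\Lambda((0,t])$ are finite.

For $y>0$, put
$$\kappa(x,y)=\mathbf 1_{x<y}\,W\Big(\frac{x+1}{y}\Big).$$
For $y\in(0,t]$, almost surely exactly one $j$ has $X_j<y\le X_{j+1}$. Given $X_j$, this event has probability $\kappa(X_j,y)$. Likewise, for $x\in[0,t)$, almost surely exactly one $j$ has $Y_{j+1}\le x<Y_j$. Given $Y_j$, this event has probability $\kappa(x,Y_j)$. Therefore
$$\int_{[0,t)}\kappa(x,y)\,d\Gamma(x)=1\quad(0<y\le t),\qquad \int_{(0,t]}\kappa(x,y)\,d\Lambda(y)=1\quad(0\le x<t).\tag{4}$$
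By Fubini's theorem, $\Gamma([0,t))=\Lambda((0,t])$. Call this number $F(t)$.

Now use budgets $(t+1,t)$. Write the first bids as $t-x$ and $t-y$, with $x\in[-1,t]$ and $y\in[0,t]$. Player 1 wins the bidding exactly when $x\le y$, and the remaining budgets are $(x+1,y)$.

*Lower bound.* Player 1 draws $x$ from $\Gamma|_{[0,t)}/F(t)$ and advances if he wins. Against $y>0$, the expected continuation value is at least $1/F(t)$ by (4). Against $y=0$, it is $\Gamma(\{0\})/F(t)\ge1/F(t)$. Lemma 6 gives $W_k(1+1/t)\ge1/F(t)>0$.

*Upper bound.* Let $\mu$ be the law of $x$ under a good distribution from Lemma 7, rescaled to these budgets. Considering the actions in which Player 2 names $t_2$, we get
$$W_k(1+1/t)\le\int\mathbf 1_{x\le y'}\,W\Big(\frac{x+1}{y'}\Big)d\mu(x)\qquad(0<y'\le t).$$
Let $y'$ increase strictly to $y\in(0,t]$. Right-continuity of $W$ and dominated convergence give $W_k(1+1/t)\le\int\kappa(x,y)\,d\mu(x)$.

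Next, $\int_{(0,t]}\kappa(x,y)\,d\Lambda(y)\le1$ for every $x\in[-1,t]$. For $0\le x<t$ this is (4). For $x<0$ it follows from $\kappa(x,y)\le\kappa(0,y)$. For $x=t$ the integral is 0. Integrating the previous bound against $\Lambda$ therefore gives $F(t)\,W_k(1+1/t)\le1$. This proves the formula.

Since $X_j\le j$, we have $F(t)\ge t$. Letting $t\to\infty$ shows that $W_k(r)=0$ for $r\le1$.

*Pure jumps.* Each $X_j$ is almost surely rational, so $\Gamma$ is concentrated on the rationals. Since $F\ge1$,
$$0\le \frac1{F(s)}-\frac1{F(t)}\le\Gamma([s,t))\qquad(0<s<t).$$
Hence the measure with distribution function $W_k$ is dominated by the image of $\Gamma|_{(0,\infty)}$ under $t\mapsto1+1/t$. It too is concentrated on the rationals. This completes the induction. ∎

**Examples.** For $k=2$ we have $X_j=j$, so $W_2(1+1/t)=1/\lceil t\rceil$. This is the formula of [AIT], except at the jump points. There, since ties go to Player 1, the value is the higher of the two steps.

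For $k=3$ we have $\Pr[R=1+1/i]=1/(i(i+1))$ for $i\ge1$. Conditioning on the first step of $Y$ gives
$$F(t)=1+\sum_{i\ge1}\frac{F(\min\{t,\ t+t/i-1\})}{i(i+1)}\quad(t>0),\qquad F=0\text{ on }(-\infty,0].$$
For instance, $W_3=2/3$ on $[5/2,3)$, $W_3=3/5$ on $[7/3,5/2)$, and $W_3(2)=1/3$.

## 5. Proof of Theorem 4

We use two known results.

- By [AIT], $\mathrm{SThr}(t_1)=0$ and $\mathrm{SThr}(t_2)=\infty$. If $\theta^-$ and $\theta^+$ are the least and greatest thresholds among the successors of $v$, then
$$\mathrm{SThr}(v)=\theta^-+1-\theta^-/\theta^+.\tag{5}$$
- By [ABKM], every language decidable in polynomial time with unit-cost exact rational arithmetic and comparisons lies in $\mathrm P^{\mathrm{PosSLP}}$. So does the square-root-sum problem.

Evaluating (5) from the leaves puts the problem on DAGs in $\mathrm P^{\mathrm{PosSLP}}$. It remains to reduce PosSLP to it. We simulate arithmetic by applying a nonlinear operation to very small numbers, an idea also used in [M]. The operation (5) is monotone, but it has a symmetry that supplies exact negation.

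### Step 1: thresholds evaluate circuits

Encode $z\in(-1,1)$ by the threshold $2/(1-z)$, and define
$$x\circ y=\frac{x+y}{2+|x-y|}.$$
If the successors of a vertex encode $x\le y$, then by (5) its threshold is
$$\frac{2+y-x}{1-x}=\frac{2}{1-x\circ y}.$$
So the vertex encodes $x\circ y$.

Take vertices
$$p_1\to\{t_1,t_2\},\qquad p_2\to\{p_1,t_2\},\qquad p_3\to\{p_2,t_2\},\qquad p_4\to\{p_1,p_2\}.$$
Their thresholds are $1,2,3,3/2$. So $p_2,p_3,p_4$ encode $0,\ 1/3,\ -1/3$.

Consider any circuit built from the constants $0$ and $1/3$, negation, and $\circ$. Represent a gate of value $z$ by two vertices, encoding $z$ and $-z$. Negation swaps the pair. A $\circ$-gate needs two new vertices, because $(-x)\circ(-y)=-(x\circ y)$.

The result is a qualitative game on a DAG of out-degree at most two. Its output vertex has threshold at least 2 exactly when the circuit's output is nonnegative.

### Step 2: approximate averaging and squaring

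Put $H(x)=x\circ0=x/(2+|x|)$. Direct calculation gives
$$x\circ(-H(x))=\frac{x}{4+|x|},\qquad H(H(x))=\frac{x}{4+3|x|},$$
and hence
$$Q(x):=\big(x\circ(-H(x))\big)\circ\big(-H(H(x))\big)=\frac{x|x|}{16+20|x|+5x^2}.$$
For $|x|,|y|\le s<1$, it follows that
$$|x\circ y|\le s,\quad\Big|x\circ y-\frac{x+y}2\Big|\le s^2,\qquad |Q(x)|\le s^2,\quad\Big|Q(x)-\frac{x|x|}{16}\Big|\le s^3.\tag{6}$$

### Step 3: an ideal circuit

An *ideal circuit* is layered and has inputs 0 and 1. Each layer consists either entirely of averaging gates $(x\pm y)/2$ or entirely of squaring gates $x|x|/16$. We carry a zero through every layer. All values lie in $[-1,1]$.

Let a straight-line program compute the integer $I$. Writing each intermediate integer as a difference, we obtain a program over $0,1,+,\times$ that computes $P,P'\ge0$ with $I=P-P'$. Extend it to compute $2P$ and $2P'+1$.

We simulate this program by an ideal circuit. The invariant is that the current layer contains all integers computed so far, including 0 and 1, multiplied by one common positive factor.

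- An addition uses one averaging layer. The old values are averaged with 0.
- A multiplication uses four layers. For $x,y\ge0$, compute $(x+y)/2$, $x/2$ and $y/2$, and apply a squaring layer. Two averaging layers then give
$$\frac{(x+y)^2-x^2-y^2}{256}=\frac{xy}{128}.$$
The old values are multiplied in the same way by the gate representing 1.

A last averaging layer subtracts the gate for $2P'+1$ from the gate for $2P$. The circuit has polynomial size, and its output is a positive multiple of $2I-1\ne0$.

Let $\lambda$ be its depth. The values in layer $l$ are integer multiples of $2^{-e_l}$, where $e_0=0$ and $e_{l+1}=2e_l+4$. So the output has absolute value at least $2^{-2^{\lambda+2}}$.

### Step 4: simulation

Apply $Q$ to $1/3$ a total of $\lambda+3$ times. This gives a number $s_0$ with $0<s_0\le2^{-2^{\lambda+3}}$. In the ideal circuit, replace the input 1 by $s_0$, each gate $(x\pm y)/2$ by $x\circ(\pm y)$, and each squaring gate by $Q$.

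Set $s_{l+1}=s_l$ for an averaging layer and $s_{l+1}=s_l^2$ for a squaring layer. By (6), the actual values in layer $l$ have absolute value at most $s_l$. Divide them by $s_l$, and let $E_l$ be the largest deviation of these quotients from the ideal values.

Both ideal operations are 1-Lipschitz in the maximum norm on $[-1,1]$. So (6) gives $E_{l+1}\le E_l+s_l$, with $E_0=0$. Therefore
$$E_\lambda\le\lambda s_0<2^{-2^{\lambda+2}}.$$
The actual output thus has the sign of $2I-1$. By Step 1, the output vertex has $\mathrm{SThr}\ge2$ exactly when $I>0$. The construction takes polynomial time. ∎
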